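# Higher Catalan numbers in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The triangulations of the cyclic polytope $C(n+2d+1,2d)$ are a higher analogue of the elements of the Tamari lattice. We prove that the binary logarithm of their number is asymptotic to $\frac{1}{n+d}\binom{n+d}{d+1}$ as $d\to\infty$, uniformly in $n\ge d^{4/5}$. This counts the cluster tilting objects of the higher Auslander algebras of type $\mathbb A$. We also settle a conjecture of Segovia on the number of $d$-torsion classes of these algebras: it holds exactly when $n\le 4$. Along the way we give a general bound for counting order filters.

## 1 Introduction

The Catalan numbers count the elements of the Tamari lattice. These elements can be seen as the triangulations of a convex polygon, or as the torsion classes of a linearly oriented quiver of type $\mathbb A$. Both descriptions extend to higher dimension, where they give two different families, and no counting formula is known for either. Our main goal is to count the first family asymptotically. Writing $\mathcal S(m,D)$ for the set of triangulations of the cyclic polytope of dimension $D$ with $m$ vertices, we prove (Theorem 4.11) that

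$$\log_2|\mathcal S(n+2d+1,2d)|=\bigl(1+O(d^{-1/20})\bigr)\,\frac{1}{n+d}\binom{n+d}{d+1}$$

for all large $d$ and all $n\ge d^{4/5}$.

These triangulations are the elements of the higher Stasheff–Tamari orders [6, 14], and the problem of counting them was raised by Kapranov and Voevodsky [14, §5.2]. It is solved for $D\le2$ and for $m\le D+4$ [3], and further values have been found by computer [12]. In fixed dimension $2d$, a construction of Kalai [13] gives at least $2^{c_dm^d}$ triangulations with $c_d>0$ (see [5, §6.1]). Our result shows that for large $d$ the correct coefficient of $m^d$ is $(1+o(1))/(d+1)!$. It also covers the case where the number of vertices is proportional to the dimension.

The two families meet in representation theory. The triangulations of $C(n+2d+1,2d)$ are the cluster tilting objects of the higher Auslander algebra $A_n^d$ [18]. The $d$-torsion classes [11] of this algebra were classified in [1] and related to silting complexes in [2]. Segovia [21] showed that they form a $(P,\phi)$-Tamari lattice $L_n^d$. He conjectured that, for fixed $n$, a positive proportion of them lie on its distributive spine. We prove that this is true for $n\le4$ and false for every $n\ge5$ (Theorem 5.2).

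The main theorem rests on two tools. One bounds a weighted number of order filters in any poset (Theorem 3.3). The other is a nonnegative invariant of triangulations, defined by lengths of runs modulo $4$ (Theorem 4.6). We do not determine the asymptotics when $n<d^{4/5}$, and in odd dimension we obtain them only in a restricted range (Corollary 4.12).

Section 2 collects background and Section 3 contains the general result on posets. Section 4 treats triangulations: invariants in Section 4.1, a bound on sets that are close to antichains in Section 4.2, and the enumeration in Section 4.3. Section 5 concerns the higher Auslander algebras.

## 2 Background on posets and cyclic polytopes

We write $[m]=\{1,\dots,m\}$ and $\log=\log_2$. Implicit constants are absolute, except in Section 5.2, where they may depend on $n$. Posets are finite. We write $I_P(X)$ and $F_P(X)$ for the order ideal and the order filter generated by $X$ in $P$, and $J(P)$ for the set of order ideals. A subset is **convex** if it contains every element lying between two of its elements.

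The **cyclic polytope** $C(m,D)$ is the convex hull of the points $(t,t^2,\dots,t^D)$ for $t\in[m]$. We identify a simplex with its vertex set $S=\{s_0<s_1<\cdots\}$ and call $j$ the **index** of $s_j$. A triangulation is identified with its set of $D$-simplices.

A facet $\tau$ of $C(m,D)$, or of a $D$-simplex in it, is **lower** if the polytope lies above it in the last coordinate, and **upper** otherwise. By Gale's criterion, $\tau$ is lower (respectively upper) when every vertex outside $\tau$ is smaller than an even (respectively odd) number of elements of $\tau$. We use three consequences.

- **(G1)** An upper facet contains the largest vertex of the polytope.
- **(G2)** In odd dimension, the facet $S\setminus s_j$ of a simplex $S$ is upper for $j$ even and lower for $j$ odd.
- **(G3)** The lower facets of $C(m,2d+1)$ are the disjoint unions of $\{1\}$ and $d$ pairs $\{i,i+1\}$. We denote this set of facets by $T_0$.

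We view a triangulation as a poset, generated by the relations $S<S'$ whenever an upper facet of $S$ is a lower facet of $S'$ [19]. There are no cycles, since each such step increases $(s_D,-s_{D-1},s_{D-2},\dots)$ lexicographically.

**Proposition 2.1** ([19, Theorem 4.2]). *Let $D\ge2$. Taking the link of $m$ is a surjection from $\mathcal S(m,D)$ to $\mathcal S(m-1,D-1)$. If $m\ge D+2$, then discarding the simplices that contain both $m-1$ and $m$, and renaming $m$ as $m-1$ in the others, maps $\mathcal S(m,D)$ to $\mathcal S(m-1,D)$.*

From now on, for positive integers $n$ and $d$, we put

$$m=n+2d+1,\qquad N=n+d,\qquad V=\binom Nd,\qquad \omega=\omega(n,d)=\frac1N\binom N{d+1}=\frac1{d+1}\binom{N-1}d .$$

A $(d+1)$-subset of $[m]$ is **internal** if no two of its elements are consecutive modulo $m$. There are $m\omega$ internal sets. Two of them **intertwine** if they can be named so that $x_0<y_0<x_1<\dots<x_d<y_d$.

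**Proposition 2.2** ([18, Section 2]). *Every triangulation of $C(m,2d)$ has $V$ simplices. The triangulations of $C(m,2d)$ are in bijection with the families of $(d+1)\omega$ internal sets no two of which intertwine.*

## 3 New results on posets

We bound the number of order filters of a poset in terms of a relaxation of its width. Throughout, $\Delta$ is a positive integer.

**Definition 3.1.** A subset $C$ of $P$ is **$\Delta$-thin** if it is convex and each of its elements is strictly below at most $\Delta$ elements of $C$. We write $w_\Delta(P)$ for the largest size of a $\Delta$-thin subset.

**Lemma 3.2.** *If $C\subseteq P$ is convex and $|C|>j\,w_\Delta(P)$ for an integer $j\ge0$, then $|F_C(v)|\ge j\Delta+1$ for some $v\in C$.*

*Proof.* We use induction on $j$, the case $j=0$ being clear. The set $C'=\{v\in C: |F_C(v)|\le\Delta+1\}$ is a filter of $C$ and is $\Delta$-thin. So $C''=C\setminus C'$ is convex and has more than $(j-1)w_\Delta(P)$ elements. Choose $v\in C''$ with $|F_{C''}(v)|\ge(j-1)\Delta+1$, and a maximal element $u\ge v$ of $C''$. More than $\Delta$ elements of $C$ are strictly above $u$, and none of them lies in $C''$. ∎

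For $\theta>0$, put $Z_\theta(P)=\sum_F2^{-\theta|F|}$, the sum being over the order filters of $P$.

**Theorem 3.3.** *For every nonempty poset $P$ and every $0<\theta\le\frac12$,*

$$\log Z_\theta(P)\le w_\Delta(P)\left(1+O\!\left(\frac{\log^2(\Delta/\theta)}{\Delta}\right)\right).$$

*Proof.* Let $w=w_\Delta(P)$. For $j\ge0$, let $\epsilon_j\in(0,1)$ be the solution of

$$2^{-\epsilon}+2^{-(\theta+\epsilon)(j\Delta+1)}=1 .$$

The sequence $(\epsilon_j)$ is decreasing. Put $j(t)=\lceil t/w\rceil-1$ and $g(s)=\sum_{t=1}^s\epsilon_{j(t)}$. We show by induction on $s=|C|$ that $Z_\theta(C)\le2^{g(s)}$ for every convex $C\subseteq P$.

This is clear for $s=0$. Otherwise let $j=j(s)$. Lemma 3.2 gives $v\in C$ with $M=|F_C(v)|\ge j\Delta+1$. Separating the filters according to whether they contain $v$, we get

$$Z_\theta(C)=Z_\theta(C\setminus I_C(v))+2^{-\theta M}Z_\theta(C\setminus F_C(v))\le2^{g(s)}\bigl(2^{-\epsilon_j}+2^{-(\theta+\epsilon_j)M}\bigr)\le2^{g(s)} .$$

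Hence $\log Z_\theta(P)\le w\sum_j\epsilon_j$.

Let $j\ge1$ and $x=j\Delta$. Since $1-2^{-\epsilon}\ge\epsilon/2$ on $[0,1]$, we have $\epsilon_j\le2\cdot2^{-(\theta+\epsilon_j)x}$. If $\epsilon_j>1/x$, this gives $2^{\epsilon_jx}<2x$, so in all cases $\epsilon_j\le\log(2x)/x$. It also gives $\epsilon_j\le2^{1-\theta x}\le4/(\theta x)^2$. Using the first bound for $j\le\theta^{-2}$ and the second for larger $j$, we obtain $\sum_{j\ge1}\epsilon_j=O(\log^2(\Delta/\theta)/\Delta)$. Finally $\epsilon_0<1$. ∎

**Remark 3.4.** The model for this statement is Kleitman's theorem on antichains in the Boolean lattice [15]. The proof is a weighted form of the Kleitman–Winston algorithm [16], which has been applied to other posets in [7, 17]. The weight makes the error term independent of $|P|$, which is needed below.

## 4 The triangulations of $C(m,2d)$

In Sections 4.1 and 4.2 we fix a triangulation $\Lambda$ of the odd-dimensional polytope $C(m,2d+1)$ and study it as a poset. In Section 4.3 we encode a triangulation of $C(m,2d)$ by a sequence of filters in posets of this kind.

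### 4.1 Balanced functions

A **cell** is a subset of $[m]$ with $2d+1$ elements. Thus the facets of the simplices of $\Lambda$ are cells. For a function $h$ on the subsets of some given size, put $\delta h(S)=\sum_j(-1)^jh(S\setminus s_j)$. For a set $T$ of cells, put $h(T)=\sum_{\sigma\in T}h(\sigma)$.

**Definition 4.1.** A function $h$ on cells is **balanced** if $\delta h=0$. For an order ideal $I$ of $\Lambda$, the **top** $\partial I$ consists of the cells that belong to $T_0$ or are upper facets of members of $I$, and that are not lower facets of members of $I$.

Since $\delta\delta=0$, the function $\delta g$ is balanced for every function $g$ on $2d$-subsets. Linear invariants of triangulations of this kind are studied in general in [4].

**Lemma 4.2.** *If $h$ is balanced and $I$ is an order ideal of $\Lambda$, then $h(\partial I)=h(T_0)$.*

*Proof.* The cells of $T_0$ and the upper facets of the members of $I$ are all distinct. The lower facets of the members of $I$ are also distinct, and they occur among the former cells because $I$ is an ideal. By (G2), $h(\partial I)=h(T_0)+\sum_{S\in I}\delta h(S)$. ∎

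We write a subset of $[m]$ as a word in $0$ and $1$, with $1$ marking its elements. The zeros cut the word into **runs** of ones, and we allow empty runs. A cell thus has $n+1$ runs, numbered from $0$ to $n$. Joining the last run to the first gives the **cyclic runs**. A run is odd or even according to its length.

For a cell $\sigma$, let $e(\sigma)=(e_0,\dots,e_n)$, where $e_i$ is the number of vertices of odd index in run $i$. The next lemma is a form of the count of simplices in [18].

**Lemma 4.3.** *The map $e$ is a bijection from $\partial I$ to the weak compositions of $d$ into $n+1$ parts. In particular $|\partial I|=V$.*

*Proof.* The vertex $s_j$ lies in run $s_j-j-1$, so $e(\sigma)$ depends only on the vertices of odd index. The cells $S\setminus s_{2i}$ and $S\setminus s_{2i+1}$ have the same vertices of odd index. Hence the indicator function of each fibre of $e$ is balanced. By (G3), it sums to $1$ over $T_0$. ∎

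Odd runs turn out to be rare. For odd $\ell$, let $u_\ell(\sigma)$ be the number of runs of length $\ell$ that are preceded by an even number of ones.

**Lemma 4.4.** *We have $u_\ell(\partial I)\le\ell V$.*

*Proof.* Each cell of $T_0$ has exactly one odd run, so $u_\ell(T_0)\le V$.

We first show that $u_1$ is balanced, by computing the contribution of each vertex $s_i$ to $\delta u_1(S)$.

- If $s_i$ is alone in its run, it is counted when $i$ is even and a later vertex is removed, or when $i$ is odd and an earlier vertex is removed. It contributes $-1$ in the first case and $1$ in the second.
- If $s_i$ begins a longer run, it contributes $-1$ for $i$ even and $0$ otherwise.
- If $s_i$ ends a longer run, it contributes $1$ for $i$ odd and $0$ otherwise.

So $\delta u_1(S)$ is the number of nonempty runs ending at an odd index minus the number beginning at an even index. This is $0$, as $|S|$ is even. Thus $u_1(\partial I)\le V$.

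Now let $\ell\ge3$ and $b=\ell-2$. Pad all words with zeros on both sides. Write $[\pi]_+$ and $[\pi]_-$ for the numbers of occurrences of a factor $\pi$ preceded by an even and by an odd number of ones. Let $\pi=0101^b0$, and let $g=[\pi]_+$ on $2d$-subsets. In $\delta g$, the removed vertex is one of the three zeros of the occurrence, or lies to its left, or lies to its right. These five cases give, in order,

$$\delta g=[1101^b0]_+-u_\ell+[0101^{b+1}]_++[\pi]_-+[\pi]_+ .$$

The first and fourth terms count distinct runs among those counted by $u_b$. The third and fifth count distinct runs among those counted by $u_1$. Hence $-u_\ell\le\delta g\le u_b+u_1-u_\ell$. Lemma 4.2 applied to $\delta g$ gives

$$u_\ell(\partial I)\le u_{\ell-2}(\partial I)+u_1(\partial I)+u_\ell(T_0),$$

and the result follows by induction. ∎

The constant function $1$ is balanced, but it only leads to the bound $V/(d+1)=\omega N/n$, which is too large unless $n\gg d$. The following function removes the factor $N/n$.

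**Definition 4.5.** Put $L(\ell)=1$ if $\ell\equiv0,1\pmod4$ and $R(\ell)=1$ if $\ell\equiv0,3\pmod4$, and let both be $0$ otherwise. If the cyclic runs of a cell $\sigma$ have lengths $\ell_i$, define

$$f(\sigma)=\bigl|\{i:\ \ell_i=1,\ L(\ell_{i-1})=R(\ell_{i+1})=1\}\bigr| .$$

**Theorem 4.6.** *For $n\ge4$, the function $f$ is balanced. Its total $f(T_0)$ is the number of weak compositions of $d$ into $n-1$ parts whose first and last parts are even.*

*Proof.* Let $S$ have $2d+2$ elements and cyclic runs of lengths $\ell_i$. Give $s_j$ the sign $(-1)^j$. These signs alternate around the cycle. Let $\varepsilon_i$ be the sign of the first vertex in or after run $i$, so that $\varepsilon_{i+1}=(-1)^{\ell_i}\varepsilon_i$. We sort the terms of $\delta f(S)$ by the vertex $v$ that forms the counted run of length $1$ once a vertex $u$ has been removed.

(a) Suppose that $v$ ends run $i$, that $\ell_i\ge2$, and that $u$ precedes $v$. The contribution is

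$$\varepsilon_{i+1}L(\ell_i-2)R(\ell_{i+1})=\varepsilon_{i+1}\bigl(1-L(\ell_i)\bigr)R(\ell_{i+1}).$$

The right-hand side vanishes for $\ell_i\le1$.

(b) Suppose that $v$ begins run $i+1$, that $\ell_{i+1}\ge2$, and that $u$ follows $v$. The contribution is

$$-\varepsilon_{i+1}L(\ell_i)R(\ell_{i+1}-2)=-\varepsilon_{i+1}L(\ell_i)\bigl(1-R(\ell_{i+1})\bigr).$$

The right-hand side vanishes for $\ell_{i+1}=0$.

(c) Suppose that $v$ is already alone in run $i+1$, and put $a=\ell_i$ and $b=\ell_{i+2}$. The signs of the vertices $u\ne v$ add up to $-\varepsilon_{i+1}$. Removing $u$ can change the value $L(a)R(b)$ only if $u$ lies in run $i$ or run $i+2$. In that case, if $q$ vertices separate $u$ from $v$, then $u$ has sign $-(-1)^q\varepsilon_{i+1}$ and the run next to $v$ gets length $q$. Checking the four residues modulo $4$ gives

$$\sum_{q=0}^{a-1}(-1)^q\bigl(L(q)-L(a)\bigr)=0,\qquad\sum_{q=0}^{b-1}(-1)^q\bigl(R(q)-R(b)\bigr)=1-R(b).$$

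So the total contribution of $v$ is $-\varepsilon_{i+1}L(a)$. This is the right-hand side in (b) at $\ell_{i+1}=1$.

Adding the three cases,

$$\delta f(S)=\sum_i\varepsilon_{i+1}\bigl(R(\ell_{i+1})-L(\ell_i)\bigr)=\sum_i\varepsilon_i\bigl(R(\ell_i)-(-1)^{\ell_i}L(\ell_i)\bigr)=\sum_{\ell_i\text{ odd}}\varepsilon_i .$$

The last sum is the sum of the signs of all the vertices of $S$, which is $0$.

In a cell of $T_0$, the only odd cyclic run is the one containing $1$. It has length $1$ exactly when $2$ and $m$ are absent. The other $n-1$ cyclic runs then have arbitrary even lengths with sum $2d$, and $f=1$ when the first and last of these lengths are divisible by $4$. ∎

**Example 4.7.** For $d=1$ and $m=7$, the function $f$ indicates the triangles that contain the centre of a regular heptagon. Each triangulation has exactly one such triangle.

### 4.2 Thin subsets

**Proposition 4.8.** *Let $d$ be large and $\Delta\le d^{2/3}$. Then $w_\Delta(\Lambda)\le2V/(d+1)$. If moreover $n\ge\frac12d^{4/5}$, then $w_\Delta(\Lambda)\le\bigl(1+O(d^{-1/20})\bigr)\omega$.*

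*Proof.* Let $C$ be $\Delta$-thin and $I=I_\Lambda(C)$. Take $S\in C$. An upper facet of $S$ outside $\partial I$ is a lower facet of some $S'\in I$, and $S'\in C$ by convexity. Different facets give different $S'$. So *all but at most $\Delta$ of the $d+1$ upper facets of $S$ lie in $\partial I$.* Different simplices have no upper facet in common, so the first bound follows from Lemma 4.3.

For the second bound, put $\kappa=\min(n,d)$ and $\eta=d^{-1/20}$. Then $\Delta\le\eta\kappa$ and $V/(d+1)=\omega N/n\le2\omega d/\kappa$.

*Step 1: a statistic on compositions.* Let $X(e)$ be the number of $i$ such that $e_i$ is odd and $e_{i+1}$ is even. Let $\mu$ be its mean over the weak compositions of $d$ into $n+1$ parts. Let $\mu'$ be the mean of the same statistic, read cyclically, over the $\binom{N-1}{d+1}=(n-1)\omega$ weak compositions of $d+1$ into $n-1$ parts. Subtracting $1$ from the odd part and using Theorem 4.6, we see that

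$$f(T_0)=\mu'\omega .$$

At least a quarter of the weak compositions of $d$ into $n-1$ parts have even first and last parts, since a unit can be moved injectively from an odd end part to a middle part. Hence $f(T_0)\ge\frac14\binom{N-2}d$ and $\mu'\ge\frac{(n-1)(d+1)}{4(N-1)}\ge\kappa/10$.

Write compositions as words of stars and bars. Changing, inserting or deleting one letter changes $X$ by $O(1)$. Deleting a random star and inserting two random bars turns the second uniform distribution into the first, so $\mu=\mu'+O(1)$. Azuma's inequality, applied to the positions of the rarer letter, shows that at most $Ve^{-c\eta^2\kappa}$ compositions of $d$ into $n+1$ parts have $X<\mu-\eta\kappa$, for an absolute $c>0$.

*Step 2: bad cells.* Call a cell $\sigma$ **bad** if it has more than $\eta\kappa$ odd runs or if $X(e(\sigma))<\mu-\eta\kappa$. By Lemma 4.3, at most $Ve^{-c\eta^2\kappa}$ cells of $\partial I$ are bad for the second reason.

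Put $K=\lceil4(2d+1)/(\eta\kappa)\rceil$. A cell has at most $\eta\kappa/4$ runs longer than $K$. At least half of its odd runs are preceded by an even number of ones. So a cell that is bad for the first reason satisfies $\sum_{\ell\le K}u_\ell(\sigma)\ge\eta\kappa/4$. By Lemma 4.4, $\partial I$ has at most $4K^2V/(\eta\kappa)$ such cells.

Therefore the number of $S\in C$ all of whose upper facets are bad is at most

$$\frac{V}{d+1-\Delta}\left(e^{-c\eta^2\kappa}+\frac{4K^2}{\eta\kappa}\right)=\omega\cdot O\!\left(de^{-c\eta^2\kappa}+\frac{d^3}{\eta^3\kappa^4}\right)=O(\eta\omega).$$

*Step 3: the remaining simplices.* Suppose that $S\in C$ has an upper facet $\sigma$ that is not bad. Say that two consecutive runs have type $(a,b)$ if their lengths are $a$ and $b$ modulo $4$. An even run of $\sigma$ has length $2e_i$, so $\sigma$ has at least $\mu-3\eta\kappa$ pairs of type $(2,0)$. Passing to the cyclic runs of $S$ affects $O(1)$ runs. So $S$ has at least $\mu-3\eta\kappa-O(1)$ pairs of type $(2,0)$, and at most $\eta\kappa+O(1)$ odd cyclic runs.

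Cut the cycle at the odd runs, or anywhere if there are none, to obtain stretches of even runs. Within a stretch, $\varepsilon_i$ has a constant value $\varepsilon$, and the pairs of types $(2,0)$ and $(0,2)$ alternate. By cases (a) and (b) in the proof of Theorem 4.6, a pair of type $(2,0)$ gives a facet with $f\ge1$ by removal of a vertex of sign $\varepsilon$. A pair of type $(0,2)$ gives such a facet by removal of a vertex of sign $-\varepsilon$. The upper facets are those of sign $+$. So the number of upper facets with $f\ge1$ produced by a stretch is at least its number of pairs of type $(2,0)$, minus one. These facets are distinct, because the removed vertices lie in different runs.

It follows that $S$ has at least $\mu-4\eta\kappa-\Delta-O(1)=(1-O(\eta))\mu'$ upper facets that lie in $\partial I$ and have $f\ge1$. Now $f\ge0$, and $f(\partial I)=\mu'\omega$ by Lemma 4.2. So there are at most $(1+O(\eta))\omega$ such simplices $S$. ∎

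### 4.3 Enumeration

**Proposition 4.9.** *For $n\ge2$, we have $\log|\mathcal S(m,2d)|\ge\omega$.*

*Proof.* Let $A_r$ be the family of internal sets whose sum is $r$ modulo $m$. The rotation $X\mapsto X+1$ is a bijection from $A_r$ to $A_{r+d+1}$. Hence $|A_r|+\dots+|A_{r+d}|$ does not depend on $r$, and by averaging it equals $(d+1)\omega$.

If $X$ and $Y$ intertwine, the difference of their sums lies in $[d+1,m-d-1]$ modulo $m$. It is congruent to $\pm(d+1)$ only if one of the sets is the rotation of the other by $1$. So the only intertwining pairs in $A_r\cup\dots\cup A_{r+d+1}$ are the pairs $\{X,X+1\}$ with $X\in A_r$.

Choose $r$ with $|A_r|\ge\omega$. Take $A_{r+1}\cup\dots\cup A_{r+d}$ together with one set from each of these pairs. By Proposition 2.2, this gives $2^{|A_r|}$ triangulations. ∎

This construction is of the same kind as the slices of Iyama and Oppermann [10], and sorting sets by their sum is the device of Graham and Sloane [9]. For the upper bound we use the vertex-by-vertex construction of triangulations, as in Rambau and Santos [20].

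Let $T\in\mathcal S(m,2d)$. For $2d+1\le k\le m$, put

$$\Lambda_k=\{S\setminus s_{2d}:\ S\in T,\ s_{2d-1}<k\le s_{2d}\},\qquad R_k=\{S\setminus s_{2d}:\ S\in T,\ s_{2d}=k\}.$$

Thus $\Lambda_k$ is obtained by contracting all vertices larger than $k$ onto $k$ and taking the link of $k$. By Proposition 2.1, it is a triangulation of $C(k-1,2d-1)$. The first one, $\Lambda_{2d+1}$, is a single simplex, and $R_m=\Lambda_m$. The sets $R_k$ determine $T$, and their sizes add up to $V$.

**Lemma 4.10.** *For $k<m$, the set $R_k$ is an order filter of $\Lambda_k$, and the pair $(\Lambda_k,R_k)$ determines $\Lambda_{k+1}$.*

*Proof.* By (G1), $S\setminus s_{2d}$ is a lower facet of $S$, so it determines $S$ within $T$. Hence $I=\Lambda_k\setminus R_k$ is the set of members of $\Lambda_{k+1}$ that avoid $k$. By (G1) again, a simplex of $\Lambda_{k+1}$ with an upper facet avoiding $k$ belongs to $I$.

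Let $S'\in I$, and let a lower facet $\tau$ of $S'$ be an upper facet of some $S\in\Lambda_k$. Then $\tau$ is not a lower facet of $C(k,2d-1)$, so it is an upper facet of a member of $\Lambda_{k+1}$. This member lies in $I\subseteq\Lambda_k$, so it is $S$. Thus $I$ is an ideal of $\Lambda_k$.

The set $I$ is also an ideal of $\Lambda_{k+1}$. Form its top $\partial I$ in $C(k,2d-1)$, which depends only on $I$. We claim that the other members of $\Lambda_{k+1}$ are the sets $\tau\cup\{k\}$ with $\tau\in\partial I$ and $k\notin\tau$. If $\tau\cup\{k\}\in\Lambda_{k+1}$, then $\tau$ is a lower facet of it, and below $\tau$ lies the boundary or a member of $I$. So $\tau\in\partial I$. Conversely, a cell $\tau\in\partial I$ avoiding $k$ is not an upper facet of $C(k,2d-1)$, by (G1). So it is a lower facet of a member of $\Lambda_{k+1}\setminus I$, which must be $\tau\cup\{k\}$. ∎

**Theorem 4.11.** *For all sufficiently large $d$ and all $n\ge d^{4/5}$,*

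$$\omega(n,d)\le\log|\mathcal S(n+2d+1,2d)|\le\bigl(1+O(d^{-1/20})\bigr)\,\omega(n,d).$$

*Proof.* The lower bound is Proposition 4.9. For the upper bound, take $\theta=d^{-3}$ and $\Delta=\lfloor\sqrt d\rfloor$. For $j\in[n]$, let $Z_j$ and $w_j$ be the maxima of $Z_\theta(\Lambda)$ and $w_\Delta(\Lambda)$ over $\Lambda\in\mathcal S(j+2d-1,2d-1)$.

By Lemma 4.10, $T$ is encoded by successive choices of a filter $R_k$ in $\Lambda_k$, for $k=2d+1,\dots,m-1$. Their total size is at most $V$. Summing over the last choice first gives

$$|\mathcal S(m,2d)|\le2^{\theta V}\sum_T\prod_{k<m}2^{-\theta|R_k|}\le2^{\theta V}\prod_{j=1}^nZ_j .$$

Here $\theta V=d^{-3}(d+1)\,\omega N/n=O(\omega/d)$. By Theorem 3.3, $\log Z_j\le\bigl(1+O(\log^2d/\sqrt d)\bigr)w_j$. It remains to bound $\sum_jw_j$, using Proposition 4.8 with $(j,d-1)$ in place of $(n,d)$.

Put $n_0=\lfloor\frac12d^{4/5}\rfloor$. The indices $j>n_0$ contribute at most $1+O(d^{-1/20})$ times

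$$\sum_{j=1}^n\omega(j,d-1)=\frac1d\sum_{j=1}^n\binom{j+d-2}{d-1}=\frac1d\binom{N-1}d=\frac{d+1}d\,\omega .$$

The indices $j\le n_0$ contribute at most

$$\frac2d\sum_{j=1}^{n_0}\binom{j+d-1}{d-1}\le\frac2d\binom{n_0+d}d\le\frac2d\,2^{1-n_0}\binom{N-1}d=O(2^{-n_0}\omega).$$

The second inequality holds because $n\ge2n_0$ and $\binom{i+d}d\ge2\binom{i-1+d}d$ for $1\le i\le d$. ∎

**Corollary 4.12.**

1. *For fixed large $d$, the lower and upper limits of $m^{-d}\log|\mathcal S(m,2d)|$ as $m\to\infty$ are both $\bigl(1+O(d^{-1/20})\bigr)/(d+1)!$.*
2. *If $d\to\infty$ with $(d+1)^{4/5}\le n=o(d)$, then $\log|\mathcal S(n+2d+2,2d+1)|\sim\omega(n,d)$.*

*Proof.* For (1), note that $\omega\sim m^d/(d+1)!$. For (2), the surjections of Proposition 2.1 place $|\mathcal S(m+1,2d+1)|$ between $|\mathcal S(m,2d)|$ and $|\mathcal S(m+2,2d+2)|$. Moreover $\omega(n,d+1)/\omega(n,d)=N/(d+2)$ tends to $1$. ∎

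## 5 The higher Auslander algebras of type $\mathbb A$

### 5.1 Cluster tilting objects

The algebra $A_n^d$ has $\binom{n+d-1}d=(d+1)\omega$ simple modules. By [18], the basic cluster tilting objects of its $(d+2)$-angulated cluster category are in bijection with $\mathcal S(n+2d+1,2d)$. Theorem 4.11 therefore reads as follows.

**Corollary 5.1.** *As $d\to\infty$ with $n\ge d^{4/5}$, the algebra $A_n^d$ has $2^{(1+o(1))r/(d+1)}$ basic cluster tilting objects, where $r$ is its number of simple modules.*

In the same way, Corollary 4.12(2) counts equivalence classes of $d$-maximal green sequences, by [23].

### 5.2 The $d$-torsion classes

Let $os_n^d$ be the set of non-decreasing $d$-tuples in $\{0,\dots,n-1\}$ with the product order, and let $\phi(i)=(i,\dots,i)$. For $F\subseteq os_n^{d+1}$, put $F_j=\{x\in os_{j+1}^d:(x,j)\in F\}$. By [1] and [21, Theorem 5.5], the lattice $L_n^d$ consists of the sets $F$ such that each $F_j$ is an order filter of $os_{j+1}^d$ and

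$$i<j\ \text{ and }\ \phi(i+1)\in F_j\quad\Longrightarrow\quad F_i\subseteq F_j .\tag{$*$}$$

Its spine consists of those with $F_0\subseteq F_1\subseteq\cdots$, that is, of the order filters of $os_n^{d+1}$. Conjecture 5.10 of [21] states that, for fixed $n$, we have $|L_n^d|=O(|J(os_n^{d+1})|)$ as $d\to\infty$.

**Theorem 5.2.** *The conjecture holds if and only if $n\le4$. For $n\ge5$ and large $d$,*

$$|L_n^d|\ge\frac{\sqrt d}{200\,n}\,|J(os_n^{d+1})| .$$

*Proof.* Suppose first that $n\le4$, and put $a_n=|J(os_n^{d+1})|$. There are two choices for $F_0$ and $d+2$ for $F_1$. At most $2a_n$ elements have $F_1\subseteq\dots\subseteq F_{n-1}$. If $F_i\not\subseteq F_{i+1}$, then $F_{i+1}$ is empty by $(*)$. So $|L_n^d|\le2a_n$ for $n\le2$, and

$$|L_3^d|\le2a_3+2(d+2),\qquad|L_4^d|\le2a_4+|L_3^d|+2(d+2)\,|J(os_4^d)| .$$

We have $d+2\le a_3\le a_4$. Also $|J(os_4^d)|$ counts totally symmetric plane partitions, so it equals $\prod_{1\le i\le j\le k\le d+1}\frac{i+j+k-1}{i+j+k-2}$ by [22]. Hence $a_4/|J(os_4^d)|$ grows exponentially in $d$, and the conjecture follows.

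Now let $n\ge5$. Suppose that a filter $F$ of $os_n^{d+1}$ avoids $p=(2,\dots,2,n-1)$. Then $F_0,F_1,F_2$ are empty and no $F_j$ contains $\phi(2)$. So we may replace $F_1$ by any of the $d+2$ filters of $os_2^d$ without violating $(*)$. If $I$ is a uniformly random order ideal of $os_n^{d+1}$, we obtain

$$|L_n^d|\ge(d+2)\,\Pr(p\in I)\,|J(os_n^{d+1})| .\tag{$**$}$$

Put $h=d+1$ and $r=n-1\ge4$. Conjugation of partitions identifies $os_n^{d+1}$ with

$$Q=\{h\ge\lambda_1\ge\dots\ge\lambda_r\ge0\},$$

and $p$ with $(h,h,1,\dots,1)$. The involution $\lambda\mapsto\bar\lambda=(h-\lambda_r,\dots,h-\lambda_1)$ reverses the order, so $\Pr(\lambda\in I)+\Pr(\bar\lambda\in I)=1$. Thus $\Pr(\lambda\in I)\ge\frac12$ whenever $\lambda\le\bar\lambda$. Put $s=\lfloor\sqrt h\rfloor$ and $K=h-s$. For large $h$, the inequality $\lambda\le\bar\lambda$ holds for each of

$$\begin{aligned}\alpha&=(h-1,K,s,1,\dots,1),&\beta&=(h,K,s,1,\dots,1,0),\\ \gamma&=(h-1,h-1,1,\dots,1),&\zeta&=(h,h-1,1,\dots,1,0).\end{aligned}$$

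Write $v(x,y)=(h,x,y,1,\dots,1)$, and let $B=I_Q(\{\alpha,\beta\})$. The FKG inequality [8] says that increasing events are positively correlated for the uniform measure on a distributive lattice. It gives $\Pr(B\subseteq I)\ge\frac14$. Consider

$$U=I_Q(v(K,s))\setminus B=\{v(x,y):\ 1\le y\le s,\ y\le x\le K\}.$$

By recording row lengths, the ideals of $U$ correspond to the subsets of $[K]$ with at most $s$ elements. An ideal contains $v(x,1)$ exactly when its subset has an element at least $x$. For large $h$, at least half of these subsets have $s$ elements. Among those, the proportion that avoids the $s$ largest elements of $[K]$ is at most $(1-s/K)^s\le e^{-1/2}$. So a uniform ideal of $U$ contains $v(K-s,1)$ with probability at least $\frac16$.

Among the ideals of $Q$ containing $B$, the event $I\subseteq B\cup U$ is decreasing, and given this event $I\setminus B$ is a uniform ideal of $U$. By FKG, $\Pr(v(K-s,1)\in I)\ge\frac14\cdot\frac16$. By FKG again, $I$ contains all three of $v(K-s,1)$, $\gamma$ and $\zeta$ with probability at least $\frac1{96}$.

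The elements below $p$ that lie below none of these three form two chains. One consists of the $2s$ elements $v(x,1)$ with $x>K-s$. The other consists of the $r-2$ elements $(h,h,1,\dots,1,0,\dots,0)$ whose last entry is $0$. So on the ideals just considered, the map $I\mapsto I\cup I_Q(p)$ is at most $(2s+1)(r-1)$-to-one. Hence

$$\Pr(p\in I)\ge\frac1{96(2s+1)(n-2)},$$

and $(**)$ completes the proof. ∎

The conjecture does hold on the logarithmic scale.

**Proposition 5.3.** *For fixed $n\ge3$, we have $\log|L_n^d|\sim\log|J(os_n^{d+1})|$ as $d\to\infty$.*

*Proof.* For $j\ge2$, the poset $os_j^d$ has $\Theta(d^{j-1})$ elements and $O(d)$ ranks. It is also a union of $O(d^{j-2})$ chains with at most $d+1$ elements each. So $\log|J(os_j^d)|$ lies between constant multiples of $d^{j-2}$ and $d^{j-2}\log d$. Now use

$$|J(os_n^d)|\le|J(os_n^{d+1})|\le|L_n^d|\le\prod_{j=1}^n|J(os_j^d)| .\qquad∎$$

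The number $m\omega$ is the number of facets of $C(m,2d+2)$. This suggests a common form for Theorem 4.11 and Corollary 4.12(2), and for the cases they leave open.

**Question 5.4.** Whenever $D$ and $m-D$ tend to infinity, is $\log|\mathcal S(m,D)|$ asymptotic to $1/m$ times the number of facets of $C(m,D+2)$?
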